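\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\scriptl{{\mathfrak L}}
\def\barl{{\bar L}}

\begin{document}

\title[A singular solution for a sum of squares]
{A singular solution for Christ's sum of squares \\ of complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

To finitely many smooth complex vector fields $Z_j$ on an open set
$U\subset\reals^n$ one associates the sum of squares
$\scriptl=\sum_j Z_j^*Z_j$, where adjoints are formal and are taken
with respect to Lebesgue measure. This operator is hypoelliptic in $U$
if every distribution $u$ on an open subset of $U$ is smooth
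whenever $\scriptl u$ is. The fields satisfy the bracket condition at
a point if they and their iterated brackets span the complexified
tangent space there.

For real fields, the bracket condition yields a gain of derivatives,
and hypoellipticity, by H\"ormander's theorem \cite{hormander}.
For complex fields Kohn \cite{kohn}, answering a question of Siu,
showed that there may be a loss instead of a gain.
We measure loss as in \cite{christ}.

\begin{definition}\label{lossdefn}
The operator $\scriptl$ loses at most finitely many derivatives in $U$
if to each open $V\Subset U$ there correspond real numbers $a'<a$, $b$
and $C$ for which
\begin{equation}\label{lossy}
\|\phi\|_{H^a}\le C\|\scriptl\phi\|_{H^b}+C\|\phi\|_{H^{a'}}
\qquad\text{for all }\phi\in C_0^\infty(V).
\end{equation}
If one can take $a=b$, it loses no derivatives.
\end{definition}

Kohn's operators are hypoelliptic in spite of their loss.
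Christ \cite{christ} found that this need not be so in general.

\begin{proposition}[Christ]\label{prop:general}
There is a sum of squares of smooth complex vector fields satisfying
the bracket condition which loses at most finitely many derivatives
and is not hypoelliptic.
\end{proposition}

His examples live in $\reals^3$, with coordinates $(x,t,s)$.
For an integer $k\ge1$ they are given by
\begin{equation}
\begin{gathered}
\barl=\p_x-ix\p_t,\qquad L=\p_x+ix\p_t,\\
Z_1=\barl,\qquad Z_2=x^kL,\qquad Z_3=\p_s.
\end{gathered}
\end{equation}
The purpose of this note is to give a short elementary proof of his
result, in the following precise form.

\begin{proposition}\label{prop:precise}
Let $k\ge1$, let $\scriptl=\sum_{j=1}^3Z_j^*Z_j$, and let
$V\subset\reals^3$ be bounded and open.
\begin{enumerate}
\item[(i)] The bracket condition holds for $Z_1,Z_2,Z_3$ everywhere
in $\reals^3$.
\item[(ii)] There is $C<\infty$ such that
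$\|\phi\|_{L^2}\le C\|\scriptl\phi\|_{L^2}$ for all
$\phi\in C_0^\infty(V)$. Thus \eqref{lossy} holds with $a=b=0$.
\item[(iii)] There is $u\in L^1(V)$ with $\scriptl u=0$ in $V$ which
is not square integrable near any point of $V\cap\{x=t=0\}$.
\end{enumerate}
In particular there is no neighborhood of the origin in which
$\scriptl$ is hypoelliptic.
\end{proposition}

In \cite{christ}, (ii) is replaced by the assertion of a finite loss
(of no loss, when $k=1$), and (iii) by the failure of hypoellipticity.
The proof there separates variables, estimates the lowest eigenvalue
and eigenfunction of an ordinary differential operator uniformly in a
large parameter, and contradicts an inequality supplied by the Baire
category theorem. Parenti and Parmeggiani \cite{ppnote} later treated
the examples of Kohn and Christ through their theory \cite{ppbig} of
pseudodifferential operators with large loss of derivatives.
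For the general obstruction to hypoellipticity created by adding a
term $-\p_s^2$, see Morimoto \cite{morimoto}; for nonhypoelliptic
examples in the plane, see Bove, Mughetti and Tartakoff \cite{bmt}.

The argument below needs no spectral theory, asymptotic analysis or
category theorem. We write down a function $g\notin L^2_{\rm loc}$ for
which $\scriptl g$ is locally bounded; when $k\ge2$ it is just
$1/(x^2-2it)$. Poincar\'e's inequality in the variable $s$ gives (ii),
hence a solution $v\in L^2(V)$ of $\scriptl v=\scriptl g$.
Then $u=g-v$ is the function required in (iii).

The ingredients are familiar. The polynomial $x^2-2it$ is the standard
first integral of the Mizohata operator $\barl$. Regularized singular
functions of its Heisenberg group analogue were used by Kohn
\cite[\S4]{kohn} to exhibit loss of derivatives in the supremum norm.
The passage from an a priori inequality to solvability is the
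classical duality argument. Our contribution is the choice of $g$, and
the observation that a single $L^2$ correction turns it into a
singular solution.

\section{Computation with a singular function}\label{section:g}

Since $\barl^*=-L$ and $L^*=-\barl$,
\[
\scriptl=-L\barl-\barl x^{2k}L-\p_s^2 .
\]
Put $w=x^2-2it$, and $w_\eps=w+\eps$ for $\eps>0$. Then
\begin{equation}\label{w}
\barl w_\eps=0,\qquad Lw_\eps=4x,\qquad
|w_\eps|\ge|w|\ge\max(x^2,|t|).
\end{equation}
For any smooth function $h=h(x,s)$ we therefore have
\[
\barl\Big(\frac h{w_\eps}\Big)=\frac{h_x}{w_\eps},\qquad
L\Big(\frac h{w_\eps}\Big)=\frac{h_x}{w_\eps}-\frac{4xh}{w_\eps^2}.
\]
Applying $L$ to the first expression and $\barl x^{2k}$ to the second
gives
\begin{equation}\label{identity}
\scriptl\Big(\frac h{w_\eps}\Big)
=-\frac{\big((1+x^{2k})h_x\big)_x+h_{ss}}{w_\eps}
+4\,\frac{xh_x+(x^{2k+1}h)_x}{w_\eps^2}.
\end{equation}

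We want the two numerators to be $O(x^2)$ and $O(x^4)$ respectively.
Take $h=1$ if $k\ge2$, and $h=(2-3x^2)e^{\sqrt3\,s}$ if $k=1$.
Then \eqref{identity} reads
\begin{equation}\label{image}
\scriptl\Big(\frac h{w_\eps}\Big)=
\begin{cases}
4(2k+1)\,x^{2k}/w_\eps^{2}, & k\ge2,\\[3pt]
e^{\sqrt3\,s}\big(27x^2/w_\eps-60x^4/w_\eps^{2}\big), & k=1.
\end{cases}
\end{equation}
Because $|x^2/w_\eps|\le1$, the right-hand side is bounded on bounded
sets, uniformly in $\eps$.

Define $g=h/w$. By \eqref{w}, $|w_\eps|^{-1}$ is at most the locally
integrable function $|x|^{-1/2}|t|^{-3/4}$. Dominated convergence
thus applies to both $h/w_\eps$ and the right-hand side of
\eqref{image} as $\eps\to0$, and shows that
\begin{equation}\label{gbounded}
g\in L^1_{\rm loc}(\reals^3)
\quad\text{and, in the sense of distributions,}\quad
\scriptl g\in L^\infty_{\rm loc}(\reals^3).
\end{equation}
On the other hand $h(0,s)$ never vanishes, while for $x\ne0$
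\[
\int_{|t|\le x^2}\frac{dt}{|w|^2}\ge\frac{2x^2}{5x^4}=\frac2{5x^2},
\]
which is not integrable near $x=0$. Hence
\begin{equation}\label{gsingular}
g\text{ is not square integrable near any point }(0,0,s).
\end{equation}

\section{End of the proof}\label{section:end}

Write $Z_2=x^kZ_1+2ix^{k+1}\p_t$. As $Z_1$ commutes with itself and
with $\p_t$, bracketing this expression with $Z_1$ merely
differentiates its two coefficients in $x$. Doing so $k+1$ times
produces $2i(k+1)!\,\p_t$, which together with $Z_1$ and $Z_3$ spans
at every point. This proves (i).

Let norms and inner products be those of $L^2(V)$, and choose $R$ with
$V\subset\{|s|<R\}$. For $\phi\in C_0^\infty(V)$, integration in $s$
from $-R$ and the Cauchy--Schwarz inequality give
$\|\phi\|\le2R\|\p_s\phi\|$. Therefore
\[
\|\phi\|^2\le4R^2\sum_j\|Z_j\phi\|^2
=4R^2\langle\scriptl\phi,\phi\rangle
\le4R^2\|\scriptl\phi\|\,\|\phi\|,
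\]
which proves (ii).

By \eqref{gbounded}, $f=\scriptl g$ belongs to $L^2(V)$. By (ii), the
linear functional $\scriptl\phi\mapsto\langle\phi,f\rangle$ is well
defined and bounded on the subspace $\scriptl C_0^\infty(V)$ of
$L^2(V)$. The Riesz representation theorem, applied in the closure of
that subspace, provides $v\in L^2(V)$ with
\[
\langle\scriptl\phi,v\rangle=\langle\phi,f\rangle
\qquad\text{for all }\phi\in C_0^\infty(V).
\]
Since $\scriptl$ is formally selfadjoint, this says that
$\scriptl v=f$ in $V$. So $u=g-v\in L^1(V)$ satisfies $\scriptl u=0$.
As $v\in L^2(V)$, \eqref{gsingular} shows that $u$ is not square
integrable near any point of $V\cap\{x=t=0\}$.
This proves (iii), and with it both propositions.
\qed

\section{On Kohn's operators}

The result of \cite{christ} is quoted in \cite{kohn} for a variant in
four dimensions, and the same proof covers that variant.
In this section only, let $(z,t,s)\in\complex\times\reals^2$, and set
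\[
L=\p_z+i\bar z\p_t,\qquad \barl=\p_{\bar z}-iz\p_t,\qquad
\scriptl=-L\barl-\barl|z|^{2k}L-\p_s^2 .
\]
This is the sum of squares of $\barl$, $\bar z^kL$ and $\p_s$.
With $\rho=|z|^2$ and $w=\rho-it$ we have $\barl w=0$ and
$Lw=2\bar z$. For $h=h(\rho,s)$ and $w_\eps=w+\eps$, identity
\eqref{identity} becomes
\[
\scriptl\Big(\frac h{w_\eps}\Big)
=-\frac{\big(\rho(1+\rho^k)h_\rho\big)_\rho+h_{ss}}{w_\eps}
+2\,\frac{\rho h_\rho+(\rho^{k+1}h)_\rho}{w_\eps^2}.
\]
For $k\ge2$ and $h=1$ this equals $2(k+1)\rho^k/w_\eps^2$.
For $k=1$ and $h=(1-2\rho)e^{\sqrt2\,s}$ it equals
$e^{\sqrt2\,s}(8\rho/w_\eps-12\rho^2/w_\eps^2)$.
Both are locally bounded uniformly in $\eps$, since $|w_\eps|\ge\rho$.
Moreover
\[
|w_\eps|^{-1}\le|z|^{-1}|t|^{-1/2}
\qquad\text{and}\qquad
\int_{|t|\le\rho}|w|^{-2}\,dt\ge|z|^{-2},
\]
so $g=h/w$ has the properties \eqref{gbounded} and \eqref{gsingular},
now in $\reals^4$. The last two paragraphs of \S\ref{section:end} use
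nothing else about the fields than that $\p_s$ is one of them.
Hence (ii) and (iii) hold for this operator too, with $z$ in place
of $x$.

\begin{thebibliography}{9}

\bibitem{bmt}
A.~Bove, M.~Mughetti and D.~S.~Tartakoff,
\emph{Hypoellipticity and nonhypoellipticity for sums of squares of
complex vector fields}, Anal. PDE \textbf{6} (2013), 371--445.

\bibitem{christ}
M.~Christ, \emph{A remark on sums of squares of complex vector fields},
arXiv:math/0503506 (2005).

\bibitem{hormander}
L.~H\"ormander, \emph{Hypoelliptic second order differential equations},
Acta Math. \textbf{119} (1967), 147--171.

\bibitem{kohn}
J.~J.~Kohn, \emph{Hypoellipticity and loss of derivatives}, with an
appendix by M.~Derridj and D.~S.~Tartakoff,
Ann. of Math. (2) \textbf{162} (2005), 943--986.

\bibitem{morimoto}
Y.~Morimoto, \emph{A criterion for hypoellipticity of second order
differential operators}, Osaka J. Math. \textbf{24} (1987), 651--675.

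\bibitem{ppbig}
C.~Parenti and A.~Parmeggiani, \emph{On the hypoellipticity with a big
loss of derivatives}, Kyushu J. Math. \textbf{59} (2005), 155--230.

\bibitem{ppnote}
C.~Parenti and A.~Parmeggiani, \emph{A note on Kohn's and Christ's
examples}, in: Hyperbolic Problems and Regularity Questions,
Trends Math., Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
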